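\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{\overline{K}}
\newcommand{\Nm}{{\mathrm N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Mahler measures and periodic points]{Generalized Mahler measures and
periodic points in projective space over function fields}
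\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a function field of characteristic zero and let $\varphi$ be an
endomorphism of $\bP^N_K$ of degree $d>1$. We show that for every place $v$ and
every nonzero polynomial $F$, the averages of $\log|F|_v$ over the periodic
points of $\varphi$ converge exponentially fast to the generalized Mahler
measure of $F$. Szpiro and Tucker proved convergence, without a rate, for $N=1$.
Our theorem extends the function field case of their result to all dimensions,
with no hypothesis on $\varphi$, $F$, or $v$.
\end{abstract}

\maketitle

Mahler's formula writes the height of an algebraic number as the integral of
$\log|F|$ over the unit circle, where $F$ is its minimal polynomial. There is a
similar formula for any endomorphism $\varphi$ of $\bP^N$ of degree $d>1$. Each
place $v$ carries a canonical measure $\mu_{\varphi,v}$ (\cite{CL}), and the
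canonical height of the hypersurface $F=0$ is recovered from the {\it
generalized Mahler measures} $\int\log|F|_v\,d\mu_{\varphi,v}$
(\cite{PST,CLT}).

Since $\log|F|_v$ is unbounded, ordinary equidistribution does not show that
these integrals are limits of averages over periodic points. For general points
of small height the corresponding statement is false (\cite{Aut}). Szpiro and
Tucker (\cite{ST}) proved it for the periodic points of a map of $\bP^1$, over
number fields and over function fields of characteristic zero. Their proof rests
on Roth's Theorem and gives no rate of convergence.

Chambert-Loir and Thuillier (\cite[Section 1]{CLT}) asked for a generalization
to higher dimension. Their own theorem, stated over number fields, covers
hypersurfaces of canonical height zero. The results we know for arbitrary
hypersurfaces concern algebraic groups. Dimitrov (\cite{Dim}) treated the torsion
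points of a torus at an archimedean place. De Jong, Looper, and Shokrieh
(\cite{JLoS}) treated abelian varieties over global function fields; see also
\cite{JLaS}. For general endomorphisms, exponential equidistribution of periodic
points is known at complex places for regular test functions (\cite{DY,TDK}).

In this paper we solve the problem for all endomorphisms of $\bP^N$ over
function fields of characteristic zero, with an exponential error term. As far
as we know, even the convergence is new when $N\ge2$. We obtain nothing new over
number fields; see Section \ref{further}.

\subsection{Statements of the main theorems}
Let $K$ be a function field in one variable of characteristic zero, and let
$\varphi:\bP^N_K\to\bP^N_K$ be a morphism given by forms of degree $d>1$, where
$N\ge1$. Periodic points are counted with multiplicity. Put
$\theta=1/(14N+30)$.

\begin{thmA}
Let $v$ be a place of $K$, extended to $\bK$, and let $f$ be a nonzero rational
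function on $\bP^N_{\bK}$. Then
$$
\frac1{d^{Nk}}\sum_{\substack{\varphi^k(w)=w\\ w\notin\Supp\dv f}}\log|f(w)|_v
=\int\log|f|_v\,d\mu_{\varphi,v}+O(d^{-\theta k}).
$$
\end{thmA}

The height $h(D)$ of an effective divisor is the Weil height of the coefficients
of its equation. Its canonical height is
$h_\varphi(D)=\lim_k d^{-Nk}h(\varphi^k_*D)$.

\begin{thmB}
Let $f\in K[t_1,\dots,t_N]$ be nonzero, let $D$ be its divisor of zeros in
$\bP^N$, and let $D_\infty$ be the hyperplane at infinity. Then
$$
h_\varphi(D)-(\deg f)\,h_\varphi(D_\infty)
=\sum_v\lim_{k\to\infty}\frac1{d^{Nk}}
\sum_{\substack{w\in\bA^N,\ \varphi^k(w)=w\\ f(w)\ne0}}\log|f(w)|_v .
$$
\end{thmB}

\subsection{Outline of the paper}
Section \ref{notation} fixes notation. Section \ref{local} bounds the averages
from above. Section \ref{dio} contains the diophantine inequality that takes the
place of Roth's Theorem. The main theorems are proved in Section \ref{main}.
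Section \ref{counter} gives a counterexample in positive characteristic, and
Section \ref{applications} gives applications.

The strategy is as follows. We view $\varphi$ and a hypersurface $D$ as families
over a complex curve. Given the upper bound at each place, the product formula
reduces Theorem A to showing that the points of period $k$ meet $D$ about
$h_\varphi(D)d^{Nk}$ times outside any fixed finite set of fibers. We slice the
total space of $D$ by the curve on which $x$, $\varphi^k(x)$, and a general point
$\xi$ are collinear. On this curve $\varphi^k(x)=x$ becomes one equation. We count
its solutions with a second main theorem whose moving targets include the
critical values of $\varphi^j$, where $j$ is a small multiple of $k$.

The device of pulling back by an iterate goes back to Siegel and is used in
\cite{Sil,ST}. For $N=1$, Gratton, Nguyen, and Tucker (\cite{GNT}) combined it
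with Yamanoi's second main theorem to count prime divisors in orbits.

\section{Notation and terminology}\label{notation}

Absolute values on $K$ are normalized to satisfy the product formula. Theorem A
is unaffected by finite extensions of $K$ and by extensions of the constants, and
its data are defined over a countable field of constants. So we may assume that
$K=\bC(B)$ for a compact Riemann surface $B$. We use the following notation:
\begin{itemize}
\item $|a|_v=\exp(-\ord_va)$ for $v\in B$, with a fixed extension to $\bK$;
\item $\|\cdot\|_v$ is the largest absolute value of a coordinate of a vector, or
of a coefficient of a polynomial, and $h=\sum_v\log\|\cdot\|_v$;
\item $\Phi=(\Phi_0,\dots,\Phi_N)$ is a homogeneous lift of $\varphi$ over $K$,
and $\Phi^k$ is its $k$-th iterate;
\item $F\in K[T_0,\dots,T_N]$ is a form of degree $e\ge1$ with divisor $D$;
\item $t\in K$ is a fixed nonconstant function;
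\item $S\subset B$ is a finite set, which we are free to enlarge, and
$U=B\setminus S$;
\item $\Delta=d^k$ and $\varepsilon_k=d^{-k/(14N+29)}$.
\end{itemize}
We require that at each $v\in U$ the map $\Phi$ is integral and reduces to a lift
of an endomorphism $\varphi_v$ of degree $d$, that $\|F\|_v=1$, and that $t-t(v)$
is a local coordinate. Implied constants never depend on $k$. ``Very general''
means outside a countable union of proper subvarieties.

On any compact Riemann surface $Y$ we define $|\cdot|_p$, $\|\cdot\|_p$, and $h_Y$
in the same way. Thus $\deg a=h_Y(1,a)$ for $a\in\bC(Y)$. By Gauss's lemma, norms
of polynomials are multiplicative and their heights are additive.

The function $G_v(z)=\lim_kd^{-k}\log\|\Phi^k(z)\|_v$ satisfies
$G_v\circ\Phi=dG_v$. The difference $G_v-\log\|\cdot\|_v$ is bounded, and it is
zero for $v\in U$. If $z$ is a lift of $w\in\bP^N$, we put
$$\lambda_{F,v}(w)=eG_v(z)-\log|F(z)|_v .$$
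This function is bounded below, and it is nonnegative for $v\in U$.

The fixed point scheme $\Per_k$ of $\varphi^k$ is finite of length
$1+\Delta+\dots+\Delta^N$. We regard it as a multiset in $\bP^N(\bK)$. Each
$w\in\Per_k$ has $\Delta-1$ lifts $\tilde w$ with $\Phi^k(\tilde w)=\tilde w$.
They differ by roots of unity, and $\lambda_{F,v}(w)=-\log|F(\tilde w)|_v$. For a
finite Galois-stable multiset $E$ of periodic points outside $D$, put
$\Lambda_v(E)=\sum_{w\in E}\lambda_{F,v}(w)$. The product formula and the lower
bounds for $\lambda_{F,v}$ give
\begin{equation}\label{pf}
\sum_{v\in B}\Lambda_v(E)=0\qquad\text{and}\qquad
\sum_{v\in B}|\Lambda_v(E)|\ll|E| .
\end{equation}

Let $\cD\subset U\times\bP^N$ be the zero scheme of $F$, and let
$\cP_k=\{(v,x):\varphi_v^k(x)=x\}\subset U\times\bP^N$. An irreducible
hypersurface over $\bK$ is {\bf periodic} if some iterate of $\varphi$ maps it to
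itself. It is {\bf postcritical} if it equals $\varphi^l(C)$ for some $l\ge1$ and
some component $C$ of the critical locus of $\varphi$.

Fix a projective embedding of $B\times\bP^N$. The degree of a closed set is the
sum of the degrees of its components. We use B\'ezout's inequality in the forms
(see \cite[Section 2]{HS})
\begin{equation}\label{bezout}
\deg\bigcap_{i\ge0}V_i\le\prod_{i\ge0}\deg V_i,\qquad
\deg\bigcap_{i\ge0}V_i\le\deg V_0\cdot\Big(\max_{i\ge1}\deg V_i\Big)^{\dim V_0}.
\end{equation}
For a form $H$ over $K$, the closure in $B\times\bP^N$ of the hypersurface $H=0$
has degree $\ll\deg H+h(H)$.

\section{Canonical measures and local heights}\label{local}

Fix $v$ and omit it from the norms. Call a vector $\zeta$ with $N+1$ coordinates
in a complete algebraically closed valued extension of $\bK$ {\it generic} if
$|H(\zeta)|=\|H\|$ for all $H\in\bK[T]$. Any vector at distance less than $1$
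from a generic vector is generic. Fix a generic $\zeta$. It represents the Gauss
point of the Berkovich space of $\bP^N$, and $\mu_{\varphi,v}$ is the weak limit
of the measures $\mu_k=d^{-Nk}\sum_{\varphi^k(w)=[\zeta]}\delta_w$ on that space
(\cite{CL}).

For a nonzero form $H$ over $K$, the norm
$\Nm_kH(T)=\prod_{\Phi^k(z)=T}H(z)$ is a nonzero form over $K$ of degree
$d^{Nk}\deg H$, with divisor $d^k\varphi^k_*\dv H$. In particular,
$H(z)\ne0$ whenever $\Phi^k(z)$ is generic. Put
$$m_{v,k}(H)=\frac{\log\|\Nm_kH\|}{d^{(N+1)k}}
=\frac1{d^{(N+1)k}}\sum_{\Phi^k(z)=\zeta}\log|H(z)| .$$

\begin{lemma}\label{generic}
If $k\ge1$ and $\Phi^k(z)=\zeta$, then
$\big|\log|H(z)|-\log\|H\|\big|\le C_vk\deg H$. Here $C_v$ depends only on $\Phi$
and $v$, and $C_v=0$ for $v\in U$.
\end{lemma}
\begin{proof}
If $v\in U$, the coordinates of $z$ are integral with algebraically independent
residues, so $z$ is generic. In general, $G_v(\Phi^l(z))=d^{l-k}G_v(\zeta)$, so
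$z,\Phi(z),\dots,\Phi^k(z)$ lie in a ball about $0$ of fixed radius $R\ge1$. On
this ball $\Phi$ is $c$-Lipschitz for some $c>1$. Hence $\Phi^k$ takes the ball of
radius $r=c^{-k-1}$ about $z$ to generic vectors, and $H$ has no zero on that
ball. So $|H|$ is constant there, and $|H(z)|$ equals its supremum, which is at
least $(r/R)^{\deg H}\|H\|$. Finally, $|H(z)|\le R^{\deg H}\|H\|$.
\end{proof}

Since $\Nm_{k+1}H=\Nm_1\Nm_kH$, the case $k=1$ of the lemma gives
$|m_{v,k+1}(H)-m_{v,k}(H)|\le C_vd^{-k}\deg H$. Thus $m_{v,k}(H)$ has a limit
$m_v(H)$, and
\begin{equation}\label{rate}
|m_{v,k}(H)-m_v(H)|\le2C_vd^{-k}\deg H\qquad(k\ge0).
\end{equation}
Summing over $v$, we find
\begin{equation}\label{height}
h_\varphi(\dv H)=\sum_vm_v(H),\qquad
h(\Nm_kH)\ll d^{(N+1)k}(h(H)+\deg H).
\end{equation}
Note that $m_v(F)=0$ for $v\in U$. If $D$ is periodic, then
$h(\varphi^k_*D)\ll d^{(N-1)k}$, so $h_\varphi(D)=0$.

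\begin{lemma}\label{trunc}
There is an integer $c>0$, depending on $\Phi$, $F$, and $v$, with the following
property. For each $j\ge1$ and each countable set $Z$ of nonzero vectors, there
is a form $F'$ over $K$ of degree $e$ such that $\|F'\|=\|F\|$,
$m_v(F')=m_v(F)+O(d^{-j})$, and
$$|F'(z)|=\max\big(|F(z)|,\exp(-cj)\|z\|^e\big)\quad\text{for all }z\in Z.$$
\end{lemma}
\begin{proof}
Add $\Phi^{-j}(\zeta)$ to $Z$. Take $F'=F+aF_1$, where $\ord_va=cj$ and $F_1$ has
complex coefficients. For each $z$, the $F_1$ that violate the displayed equality
lie in a proper affine subspace, so a very general $F_1$ satisfies it on $Z$. For
large $c$ we have $\|F'\|=\|F\|$, and Lemma \ref{generic} gives $|F'|=|F|$ on
$\Phi^{-j}(\zeta)$. Then $m_{v,j}(F')=m_{v,j}(F)$, and we apply \eqref{rate}.
\end{proof}

Take $Z=\bigcup_k\Phi^{-k}(\zeta)$. On the supports of the $\mu_k$, the function
$\lambda_{F',v}$ agrees with a continuous function, which increases to
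$\lambda_{F,v}$ as $j\to\infty$. Also
$\int\lambda_{F',v}\,d\mu_k=-m_{v,k}(F')+O(d^{-k})$. Letting $k$ and then $j$ tend
to infinity, we recover the following formula, in accordance with \cite{CLT}:
\begin{equation}\label{integral}
m_v(F)=-\int\lambda_{F,v}\,d\mu_{\varphi,v}.
\end{equation}

\begin{proposition}\label{upper}
We have
$$\sum_{w\in\Per_k}\log|F(\tilde w)|\le\Delta^Nm_v(F)+O(\Delta^{N-1}),$$
where the implied constant depends only on $\Phi$, $v$, $e$, and $\|F\|$.
\end{proposition}
\begin{proof}
For each scalar $s$, the map $z\mapsto\Phi^k(z)-sz$ is finite and flat of degree
$\Delta^{N+1}$. Consider the norm
$$\cN(s,T)=\prod_{\Phi^k(z)-sz=T}F(z)=\sum_i\cN_i(T)s^i\in K[s,T].$$
Give $s$ weight $\Delta-1$ and each $T_i$ weight $\Delta$. Then $\cN$ is
homogeneous of weight $e\Delta^{N+1}$, so its degree in $s$ is at most
$2e\Delta^N$.

Suppose $|s|\le1$ and $\Phi^k(z)=\zeta+sz$. Then
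$\Delta G_v(z)\le\max(0,G_v(z))+O(1)$, so $\|z\|\le R$ for a fixed $R\ge1$. If
$|s|<1/R$, it follows that $\Phi^k(z)$ is generic and $F(z)\ne0$. So
$\cN(s,\zeta)$ has no zero with $|s|<1/R$, whence $\|\cN_i\|\le R^i\|\cN_0\|$.
As $\cN_0=\Nm_kF$, we get from \eqref{rate} that
$$\log\|\cN\|\le\Delta^{N+1}m_v(F)+O(\Delta^N).$$

The solutions of $\Phi^k(z)=z$ are the simple solution $z=0$ and the lifts
$\tilde w$. Each lift has the multiplicity of $w$, since the nonzero solutions
form an \'etale cover of $\Per_k$. The solution of $\Phi^k(z)-z=T$ near $0$ is
$z=-T+\cdots$. Hence the part of $\cN(1,T)$ of degree $e$ is
$\pm F(T)\prod_wF(\tilde w)^{\Delta-1}$, and
$$\log\|F\|+(\Delta-1)\sum_w\log|F(\tilde w)|\le\log\|\cN\|.$$
Dividing by $\Delta-1$ completes the proof.
\end{proof}

\section{Preliminaries from diophantine approximation}\label{dio}

We need the truncated second main theorem with moving targets, due to Yamanoi
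(\cite{Y1,Y2}) and McQuillan (see \cite{Gas}). The number of targets will grow
with $k$, so the constants must be polynomial in that number. We therefore prove
the version we use. Comparison by a Rouch\'e argument and rescaling near colliding
targets both occur in Yamanoi's work.

\begin{theorem}\label{smt}
Let $Y$ be a compact Riemann surface of genus $g$. Let $u,a_1,\dots,a_r$ be
distinct meromorphic functions on $Y$, where $r\ge2$, and let $M\ge1$ bound the
degrees of the $a_i$. Let $\Sigma\subset Y$ be a finite set containing the zeros
and poles of all $u-a_i$ and all $a_i-a_l$ with $i\ne l$. Then for every integer
$n>18$,
$$\Big(1-\frac{18}n\Big)(r-1)\deg u\le2g-2+|\Sigma|+Cn^4r^9M,$$
where $C$ is an absolute constant.
\end{theorem}

In this section, norms are Euclidean and implied constants are absolute. We write
$\varpi$ for the Fubini--Study form giving a line area $1$. If
$\alpha=a\,dz$ or $a\,d\bar z$ in a local coordinate, then $|\alpha|^2$ denotes
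$|a|^2$ times Lebesgue measure.

\begin{lemma}\label{rouche}
Let $P$ and $Q$ be holomorphic maps from $Y$ to the same projective space. Let
$\cB$ be the set of points where their lifts satisfy
$|\langle Q,P\rangle|\le\frac12|P||Q|$. Then
$\deg P-\deg Q\le6\int_\cB P^*\varpi$.
\end{lemma}
\begin{proof}
Orthogonal projection from the line $Q$ to the line $P$ is a smooth section $s$
of the hermitian line bundle $Q^*\mathcal O(1)\otimes P^*\mathcal O(-1)$. This
bundle has Chern form $\gamma=Q^*\varpi-P^*\varpi$, and $\cB=\{|s|\le1/2\}$. In
the frame given by holomorphic lifts, $s=\langle Q,P\rangle/|P|^2$. Its
$\bar z$-derivative is $\langle Q,P'_\perp\rangle/|P|^2$, where $P'_\perp$ is the
component of $P'$ orthogonal to $P$. Hence $|\bar\partial s|^2\le\pi P^*\varpi$.

Choose a smooth $\psi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ on
$[1/4,1]$, with $-5\le\psi'\le0$. Let $\nabla$ be the Chern connection. Stokes'
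theorem for the smooth form $\frac i{2\pi}(1-\psi(|s|^2))\nabla s/s$ gives
$$\int_Y\gamma=\int_Y\psi(|s|^2)\gamma
-\frac1\pi\int_Y\psi'(|s|^2)\big(|\nabla^{1,0}s|^2-|\bar\partial s|^2\big)
\ge-6\int_\cB P^*\varpi .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{smt}]
We may assume $\deg u>3M$. Put $\chi=2g-2+|\Sigma|$. For $1\le m\le r$ and for
pairs $\nu=(i,l)$ with $i\ne l$, define
$$y_m=\frac1{u-a_m},\quad b_\nu=a_i-a_l,\quad
\kappa_\nu=y_iy_l(y_i-y_l),\quad\omega_{m\nu}=d\log(b_\nu y_m).$$
The $\omega_{m\nu}$ are nonzero sections of $\Omega^1_Y(\Sigma)$, which has degree
$\chi$. Let $\delta$ and $\delta'$ be the degrees of the maps $[y_m]_m$ and
$[\kappa_\nu]_\nu$, so that $\delta'\le3\delta$.

Put $\Pi_m(T)=\prod_{l\ne m}(T-a_l)$. Then $[y_m]=[\Pi_m(u)]$, and Lagrange's
formula gives $u^i=\sum_ma_m^i\Pi_m(u)/\Pi_m(a_m)$ for $i=0$ and $i=r-1$. Taking
heights, we obtain
\begin{equation}\label{lagrange}
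(r-1)\deg u\le\delta+5r^2M .
\end{equation}

Apply Lemma \ref{rouche} to $P=[y_m^{n+1}\kappa_\nu]_{m,\nu}$ and
$Q=[y_m\kappa_\nu\omega_{m\nu}^n]_{m,\nu}$. The map $P$ is the Segre product of
$P_1=[y_m^{n+1}]$ and $[\kappa_\nu]$, and $\deg Q\le\delta+\delta'+n\chi$. We get
\begin{equation}\label{compare}
n\delta-n\chi\le18\delta+6\int_\cB P_1^*\varpi .
\end{equation}
It remains to show that the last integral is $\ll n^5r^9M$. Let
$$\tau=\max_c\ \min(|c|,|c|^{-1})^{1/(2n)}\,|d\log c|,$$
where $c$ runs over the ratios $b_\nu/b_{\nu'}$. There are at most $r^4$ of these,
each of degree at most $4M$. Changing variables to $c$, we find
$\int_Y\tau^2\le r^4\cdot4M\cdot4\pi n$. So it suffices to prove that
\begin{equation}\label{pointwise}
P_1^*\varpi\ll n^4r^5\tau^2\quad\text{on }\cB\setminus\Sigma .
\end{equation}

Fix a point outside $\Sigma$. Renumber so that, at this point, $|y_1|$ is the
largest of the $|y_m|$ and $|\kappa_{12}|$ is the largest of the $|\kappa_{1m}|$.
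Put
$$w_m=\frac{y_m}{y_1},\quad c_\nu=\frac{b_\nu}{b_{12}},\quad
\sigma_\nu=|w_iw_l(w_i-w_l)|,\quad\sigma=\sigma_{12},\quad
\omega=d\log(b_{12}y_1).$$
Then $0<\sigma_\nu\le2$. The identity $\kappa_{il}=w_i\kappa_{1l}-w_l\kappa_{1i}$
gives $\sigma_\nu\le2\sigma$. Since $|b_\nu y_1|=|w_i-w_l|/|w_iw_l|$, we also have
$\sigma_\nu\le|b_\nu y_1|$ and $\sigma_\nu\le4/|b_\nu y_1|$. Therefore
$\sigma_\nu^2\le2\sigma\sigma_\nu\le8\min(|c_\nu|,|c_\nu|^{-1})$, and
\begin{equation}\label{tau}
\sigma_\nu^{1/n}|d\log c_\nu|\le2\tau .
\end{equation}
Differentiating $1/w_m=1+b_{1m}y_1$ gives
\begin{equation}\label{forms}
\begin{split}
d\log w_m&=(w_m-1)(\omega+d\log c_{1m}),\\
\omega_{m\nu}&=w_m\omega+(w_m-1)\,d\log c_{1m}+d\log c_\nu ,
\end{split}
\end{equation}
where the terms with $c_{1m}$ are omitted for $m=1$.

Let $\vartheta_{m\nu}$ be an $n$-th root of the value of
$w_m\kappa_\nu/\kappa_{12}$ at our point, so $|\vartheta_{m\nu}|\le2^{1/n}$. There
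$P$ and $Q$ are represented by the vectors with coordinates
$(\vartheta_{m\nu}w_m)^n$ and $(\vartheta_{m\nu}\omega_{m\nu}/\omega)^n$, provided
$\omega\ne0$. By \eqref{tau} and \eqref{forms},
$$|\vartheta_{m\nu}|\,|\omega_{m\nu}-w_m\omega|
\le2\sigma_{1m}^{1/n}|d\log c_{1m}|+(\sigma_\nu/\sigma)^{1/n}|d\log c_\nu|
\le12\tau/\sigma .$$
Suppose that $\sigma|\omega|>1000nr^2\tau$. Then corresponding coordinates of the
two vectors differ by at most $3n\cdot12\tau/(\sigma|\omega|)<1/(20r^2)$. There
are at most $r^3$ coordinates, and the first vector has a coordinate equal to
$1$. So the point is not in $\cB$.

On $\cB\setminus\Sigma$ we therefore have $\sigma|\omega|\le1000nr^2\tau$. By
\eqref{tau} and \eqref{forms},
$$|dw_m|\le\sigma_{1m}(|\omega|+|d\log c_{1m}|)\ll nr^2\tau .$$
Since $\pi P_1^*\varpi\le\sum_m|d(w_m^{n+1})|^2\le(n+1)^2\sum_m|dw_m|^2$, this
proves \eqref{pointwise}. The theorem follows from \eqref{lagrange} and
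\eqref{compare}.
\end{proof}

\section{Main results}\label{main}

\subsection{Using the second main theorem}
Let $I_k$ be the number of isolated points of the set $\cP_k\cap\cD$. The
following proposition is the heart of the proof.

\begin{proposition}\label{count}
If $F$ is absolutely irreducible and $D$ is not postcritical, then
$I_k\ge\Delta^N\big(h_\varphi(D)-O(\varepsilon_k)\big)$.
\end{proposition}
\begin{proof}
We may assume that $k$ is large and that $h_\varphi(D)>0$, so $D$ is not
periodic. Put
$$j=\lfloor k/(14N+29)\rfloor,\qquad A=d^{(N+2)j}.$$
Then $k\ll A$ and $A^{14}/\Delta\le d^{-j}\ll\varepsilon_k$.

Let $W$ be a squarefree form defining the critical values of $\varphi^j$, and let
$q=\deg W$. By hypothesis $F\nmid W$. As $W$ divides $\Nm_j(\Jac\Phi^j)$,
\eqref{height} gives $qd^j\ll A$ and $h(W)\ll A$. Let $W^\flat$ be the product of
the distinct irreducible factors of $W\circ\Phi^j$. A factor of multiplicity $m$
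in $W\circ\Phi^j$ has multiplicity $m-1$ in $\Jac\Phi^j$, and every factor of
$\Jac\Phi^j$ arises in this way. Thus
\begin{equation}\label{flat}
\deg W^\flat=qd^j-(N+1)(d^j-1),\qquad h(W^\flat)\le h(W\circ\Phi^j)\ll A .
\end{equation}

\smallskip\noindent{\bf Step I. A general fiber.}
The scheme $\cD$ is integral of dimension $N$. Define $g_k:\cD\to\bP^N_\bC$ by
$g_k(v,x)=\varphi_v^k(x)$. A very general $\xi\in\bC^{N+1}$, which we also view as
a point of $\bP^N$, has the following properties for every $k$.
\begin{enumerate}
\item[(a)] $F(\xi)W(\xi)\ne0$, and $|\Nm_kF(\xi)|_v=\|\Nm_kF\|_v$ for $v\in S$.
\item[(b)] At each point of $g_k^{-1}(\xi)$, the scheme $\cD$ is smooth and $g_k$
is \'etale.
\item[(c)] For each $v\in U$, only finitely many $(v,x)\in\cD$ are such that
$\varphi_v^k(x)\ne x$ and $\xi$ lies on the line joining $x$ and $\varphi_v^k(x)$.
\end{enumerate}
Only (c) needs comment. The triples $(v,x,y)$ with $y$ on this line form an
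irreducible variety of dimension $N+1$. Its projection $(v,y)$ to $U\times\bP^N$
is dominant, because over $\bK$ the closure of the image is irreducible and
contains the distinct hypersurfaces $D$ and $\varphi^k(D)$. So the pairs $(v,y)$
with infinite fiber form a set of dimension at most $N-1$, and a general $\xi$
avoids its image in $\bP^N$.

The scheme $\Phi^k(z)=\xi$ in $U\times\bA^{N+1}$ is finite and flat over $U$, and
$\Nm_kF(\xi)$ is the determinant of multiplication by $F$ on its coordinate ring.
The zero scheme of $F$ on it is an \'etale cover of $g_k^{-1}(\xi)$ of degree
$\Delta$. By (a), (b), the product formula, and \eqref{rate},
\begin{equation}\label{fiber}
|g_k^{-1}(\xi)|=\frac1\Delta\sum_{v\in S}\log\|\Nm_kF\|_v
=\Delta^Nh_\varphi(D)+O(\Delta^{N-1}).
\end{equation}

A complex linear change of coordinates preserves all norms, so we may take
$\xi=(0,\dots,0,1)$. Scale $W$ to be monic in $T_N$. The form
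$T_0W\operatorname{disc}_{T_N}(W)$ is nonzero and has degree and height
$\ll A^2$. It is not divisible by $F$, since $F$ involves $T_N$ and $F\nmid W$.
The closure of its zero set therefore meets $\cD$ in a set $\cZ$ of dimension at
most $N-1$ and degree $\ll A^2$. By \eqref{bezout}, $\cZ$ contains
$O(A^2\Delta^{N-1})$ points of $g_k^{-1}(\xi)$.

\smallskip\noindent{\bf Step II. Slicing.}
Write $x=(1,x_1,\dots,x_N)$. Let $\cY\subset U\times\bA^N$ be the scheme defined by
the $N$ equations
\begin{equation}\label{slice}
F(x)=0,\qquad\Phi^k_i(x)-x_i\Phi^k_0(x)=0\quad(1\le i<N),
\end{equation}
and put $u=\Phi^k_N(x)/\Phi^k_0(x)$. At a point of $g_k^{-1}(\xi)\setminus\cZ$,
the functions $\psi_i=\Phi_i^k/\Phi_N^k$ with $0\le i<N$ are local coordinates on
$\cD$ vanishing there, and $\cY$ is given by $\psi_i=x_i\psi_0$. So $\cY$ is a
smooth curve at that point, and $u=1/\psi_0$ has a pole. By (c), the component of
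$\cY$ through the point dominates $U$.

Let $Y$ run over the smooth projective models of these components. Let $n_Y$ be
the degree of $Y\to B$, and put $\rho=\rho_Y=n_Y+h_Y(x)$. By \eqref{bezout} and
\eqref{fiber},
\begin{equation}\label{totals}
\sum_Y\rho_Y\ll\Delta^{N-1},\qquad
\sum_Y\deg(u|_Y)\ge\Delta^Nh_\varphi(D)-O(A^2\Delta^{N-1}).
\end{equation}

Fix $Y$, and let $g$ be its genus. Let $Y^0$ be the set of its points over $U$ at
which $x$ is finite, so $|Y\setminus Y^0|\ll\rho$. Call a point of $Y^0$ {\it
regular} if the Jacobian matrix of \eqref{slice} with respect to
$t,x_1,\dots,x_N$ has rank $N$ at its image. Let $s_Y$ be the number of other
points of $Y^0$. Let $I_Y$ be the number of regular points that are isolated
zeros of $u-x_N$. On $Y$ we have
\begin{equation}\label{image}
\Phi^k(x)=\Phi_0^k(x)\cdot(1,x_1,\dots,x_{N-1},u),\qquad
h_Y(\Phi^k(x))\le\deg u+\rho .
\end{equation}
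Near a regular point, $\cY$ coincides with $Y$ and contains $\cP_k\cap\cD$. So the
points counted by the $I_Y$ give distinct isolated points of $\cP_k\cap\cD$, and
$I_k\ge\sum_YI_Y$. By \eqref{totals}, it now suffices to prove
\begin{equation}\label{goal}
I_Y\ge\big(1-(N+2)d^{-j}\big)\deg u-O(A^{14}\rho).
\end{equation}

\smallskip\noindent{\bf Step III. The genus.}
We claim that
\begin{equation}\label{genus}
2g-2+s_Y\le(N-1)\deg u+O(k\rho).
\end{equation}
Let $J$ be the vector of signed maximal minors of the Jacobian matrix. It spans
the kernel of that matrix over $\bC(Y)$, so $(dt,dx_1,\dots,dx_N)=\eta J$ for a
nonzero meromorphic $1$-form $\eta$. For each $p\in Y$,
$$\ord_p\eta=\min(\ord_pdt,\ord_pdx_1,\dots,\ord_pdx_N)+\log\|J\|_p .$$
This is $0$ at a regular point. At any other $p\in Y^0$, let $m$ be the least order
of $t-t(p)$ and the $x_i-x_i(p)$. The minimum above is $m-1$. The minors vanish at
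the image of $p$, so they have order at least $m$. Thus $\ord_p\eta\le-1$.

Now let $p\notin Y^0$. Let $e_p$ be the ramification index of $Y\to B$ at $p$ if
$p$ lies over $S$, and let $e_p=0$ otherwise. The minimum above is at most
$O(e_p)$: over $S$ use $dt$, and over $U$ use an $x_i$ with a pole. Let $\partial$
be one of the partial derivatives. We have
$\log\|\Phi(z)\|_p=d\log\|z\|_p+O(e_p)$. By the chain rule, the quantity
$\log^+(\|\partial\Phi^l(x)\|_p/\|\Phi^l(x)\|_p)$ therefore increases by at most
$O(e_p)$ when $l$ increases by $1$. It is zero for $l=0$. Hence
$$\log\|J\|_p\le(N-1)\log\|\Phi^k(x)\|_p+O(\log\|x\|_p+ke_p).$$
On $Y^0$ we have $\|x\|_p=\|\Phi^k(x)\|_p=1$. Summing $\ord_p\eta$ over $Y$ and
using \eqref{image}, we obtain \eqref{genus}.

\smallskip\noindent{\bf Step IV. The targets.}
Consider the monic polynomial
$$V(T)=(T-x_N)\,W(1,x_1,\dots,x_{N-1},T)\in\bC(Y)[T].$$
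It has height $\ll A\rho$. Its $q+1$ roots are distinct, since the image of $Y^0$
is not contained in $\cZ$. If $V(u)=0$, then $\deg u\ll A\rho$ and \eqref{goal} is
trivial, so assume $V(u)\ne0$. Let $\Sigma\subset Y$ consist of the following
points.
\begin{enumerate}
\item The points outside $Y^0$, the poles of the coefficients of $V$, and the
zeros of its discriminant. There are $O(A^2\rho)$ of these.
\item The poles of $u$. There are at most $\deg u$.
\item The zeros of $u-x_N$ in $Y^0$. There are at most $I_Y+s_Y$.
\item The zeros of $W(1,x_1,\dots,x_{N-1},u)$ not yet listed.
\end{enumerate}
To count the last kind, put $z=\Phi^{k-j}(x)$. At such a point $p$ we have
$\|z\|_p=1$, and \eqref{image} and good reduction give
$$|W(\Phi^j(z))|_p<1\le\|W\|_p=\|W\circ\Phi^j\|_p .$$
By Gauss's lemma, $|W^\flat(z)|_p<\|W^\flat\|_p$. The product formula bounds the
number of such $p$ by $(\deg W^\flat)h_Y(z)+n_Yh(W^\flat)$. Moreover
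$d^jh_Y(z)\le h_Y(\Phi^k(x))+O(d^jn_Y)$. By \eqref{flat} and \eqref{image}, the
number of points of the last kind is at most
$$\big(q-(N+1)(1-d^{-j})\big)\deg u+O(A\rho).$$
Adding these four counts to \eqref{genus}, we find
\begin{equation}\label{euler}
2g-2+|\Sigma|\le I_Y+\big(q-1+(N+1)d^{-j}\big)\deg u+O(A^2\rho).
\end{equation}

Let $Y'\to Y$ be the splitting cover of $V$, and let $\nu$ be its degree. It is
unramified outside $\Sigma$. So passing to $Y'$ and the preimage of $\Sigma$
multiplies both $2g-2+|\Sigma|$ and $\deg u$ by $\nu$. The roots of $V$ have degree
$\ll\nu A\rho$ on $Y'$. Apply Theorem \ref{smt} to them, with $r=q+1$ and
$n=20qd^j\ll A$, and divide by $\nu$. This gives
$$(q-d^{-j})\deg u\le2g-2+|\Sigma|+O(A^{14}\rho).$$
Together with \eqref{euler}, this proves \eqref{goal}.
\end{proof}

\subsection{Periodic points on a hypersurface}
A hypersurface may contain infinitely many periodic points, and these may have
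high multiplicity. We show next that they can be ignored.

\begin{lemma}\label{good}
Let $E$ be the set of distinct points of $\Per_k$ outside $D$. Then
$I_k\le\sum_{v\in U}\Lambda_v(E)$.
\end{lemma}
\begin{proof}
The set $\cP_k$ is finite over $U$ and is locally defined by $N$ equations. Its
components are therefore curves dominating $U$, namely the closures of the Galois
orbits in $\Per_k$. An isolated point of $\cP_k\cap\cD$ lies on a component not
contained in $\cD$. The intersection number of that component with $\cD$ is the
contribution of the corresponding orbit to $\sum_{v\in U}\Lambda_v(E)$.
\end{proof}

\begin{proposition}\label{few}
A fixed hypersurface contains $O(\varepsilon_k\Delta^N)$ points of $\Per_k$,
counted with multiplicity.
\end{proposition}
\begin{proof}
By \eqref{bezout} it contains $O(\Delta^{N-1})$ distinct points of $\Per_k$. Write
$\Per_k=E+E'$, where $E$ contains each point exactly once. It is enough to show
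that $|E'|\ll\varepsilon_k\Delta^N$.

We use the auxiliary form $F=L_0+t^bL_1$, where $b$ is a large fixed integer and
$L_0,L_1$ are very general complex linear forms. Its divisor $D$ is not
postcritical, and $\|F\|_v=1$ on $U$. For every periodic $w$ and every $v\in S$ we
have $|F(\tilde w)|_v=\max(1,|t|_v^b)\|\tilde w\|_v$. In particular $D$ contains no
periodic point. Since $\log\|\tilde w\|_v$ is bounded, \eqref{pf} gives
$$\sum_{v\in U}\Lambda_v(E')=-\sum_{v\in S}\Lambda_v(E')
\ge(b\deg t-O(1))|E'|\ge|E'|,$$
where the $O(1)$ is independent of $b$. By \eqref{pf} and Proposition \ref{upper},
$$\sum_{v\in U}\Lambda_v(E+E')\le\Delta^Nh_\varphi(D)+O(\Delta^{N-1}).$$
By Proposition \ref{count} and Lemma \ref{good}, $E$ alone contributes at least
$\Delta^N(h_\varphi(D)-O(\varepsilon_k))$. Subtracting gives the bound for $|E'|$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{homog}
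Let $F$ be any nonzero form of positive degree, and let $E_k$ be the multiset
$\Per_k\setminus D$. Then for every place $v$,
\begin{equation}\label{final}
\Lambda_v(E_k)+\Delta^Nm_v(F)=O(k\varepsilon_k\Delta^N).
\end{equation}
\end{theorem}
\begin{proof}
Denote the left side by $R_v$, and enlarge $S$ to contain the given place. For
$v\in S$, apply Lemma \ref{trunc} with $j=k$ and with $Z$ the set of lifts
$\tilde w$. Then $|F'(\tilde w)|_v\ge|F(\tilde w)|_v$ and
$\log|F'(\tilde w)|_v\ge-O(k)$ for all $w\in\Per_k$. Use the first bound on $E_k$
and the second on $D$. Proposition \ref{upper} for $F'$ and Proposition \ref{few}
give
\begin{equation}\label{lower}
R_v\ge-O(k\varepsilon_k\Delta^N)\qquad(v\in S).
\end{equation}

Suppose first that $F$ is absolutely irreducible and that $D$ is periodic or not
postcritical. By \eqref{pf} and \eqref{height},
$$\sum_{v\in S}R_v=\Delta^Nh_\varphi(D)-\sum_{v\in U}\Lambda_v(E_k)
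\le O(\varepsilon_k\Delta^N).$$
The inequality holds in the periodic case because $h_\varphi(D)=0$, and otherwise
by Proposition \ref{count} and Lemma \ref{good}. With \eqref{lower}, it proves
\eqref{final} for each $v\in S$.

Next, by \eqref{pf} and Proposition \ref{few}, removing from $E_k$ the points on
another fixed hypersurface over $K$ changes $\Lambda_v(E_k)$ by
$O(\varepsilon_k\Delta^N)$. So \eqref{final} passes from forms to their products.
After extending $K$, it only remains to treat an absolutely irreducible $D$ that
is not periodic.

For each component $C$ of the critical locus, at most one $m$ satisfies
$\varphi^m(C)=D$. Hence for some fixed large $l$, no component of
$\varphi^{-l}(D)$ is postcritical, and \eqref{final} holds for $F\circ\Phi^l$. Now
$\lambda_{F\circ\Phi^l,v}=\lambda_{F,v}\circ\varphi^l$. Also
$m_v(F\circ\Phi^l)=m_v(F)$, since $\Nm_l(F\circ\Phi^l)=F^{d^{(N+1)l}}$. Finally,
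$\varphi$ is an automorphism of the scheme $\Per_k$, with inverse
$\varphi^{k-1}$, so it preserves multiplicities. Thus \eqref{final} holds for $F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The case of constant $f$ is clear. Otherwise extend $K$ and write $f=F_1/F_2$ with
coprime forms of equal degree. Then
$\log|f|_v=\lambda_{F_2,v}-\lambda_{F_1,v}$. Apply Theorem \ref{homog} to both
forms, removing the zeros of $F_1F_2$ from both sums as above. The result follows
from \eqref{integral} and the bound $k\varepsilon_k\ll d^{-\theta k}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F$ be the homogenization of $f$. By Theorem A and \eqref{integral}, the limit
at $v$ is $m_v(F)-(\deg f)m_v(T_0)$. Formulas \eqref{rate} and \eqref{integral} are
insensitive to extension of the valued field, so they hold over the original
field $K$, and hence so does \eqref{height}. Summing over $v$ gives the theorem.
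\end{proof}

\section{A counterexample}\label{counter}

Theorem A fails in characteristic $p$. Let $K=\mathbb F_p(t)$,
$\varphi(z)=z^p+z$, and $f(z)=z-t$, and let $v$ be the place $t=0$. The measure
$\mu_{\varphi,v}$ is the point mass at the Gauss point, so the integral is $0$.
When $k$ is a power of $p$, we have $\varphi^k(z)-z=z^{p^k}$, and the average is
$\log|t|_v=-1$.

In characteristic zero, $\theta$ cannot be replaced by a number greater than $1$.
For $\varphi(z)=z^d$ over $\bC(t)$, with the same $f$ and $v$, the integral is $0$
and the average is $d^{-k}\log|t^{d^k}-t|_v=-d^{-k}$.

\section{Applications and further questions}\label{applications}

\subsection{Lyapunov exponents}
For a lift $z$ of $w$, put
$$\|\det D\varphi(w)\|_v=|\Jac\Phi(z)|_v\big(\|z\|_v/\|\Phi(z)\|_v\big)^{N+1}.$$
The sum of the Lyapunov exponents of $\varphi$ at $v$ is
$L_v(\varphi)=\int\log\|\det D\varphi\|_v\,d\mu_{\varphi,v}$. For $N=1$, formulas of
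the following kind are given in \cite{ST,Oku,GOV}.

\begin{cor}
We have
$$L_v(\varphi)=\frac1{kd^{Nk}}
\sum_{\substack{\varphi^k(w)=w\\ \det D\varphi^k(w)\ne0}}
\log|\det D\varphi^k(w)|_v+O(d^{-\theta k}).$$
\end{cor}
\begin{proof}
Let $F=\Jac\Phi$ and $\gamma=G_v-\log\|\cdot\|_v$. Then
$\log\|\det D\varphi\|_v=-\lambda_{F,v}+(N+1)(\gamma\circ\varphi-\gamma)$. So
$L_v(\varphi)=m_v(F)$, and by the chain rule the sum equals $-k\Lambda_v(E)$, where
$E$ consists of the points of $\Per_k$ whose cycles avoid $D$. By Proposition
\ref{few}, $E$ omits $O(k\varepsilon_k\Delta^N)$ points. Now use \eqref{pf} and
Theorem \ref{homog}.
\end{proof}

\subsection{Integral periodic points}
Szpiro and Tucker deduce from their theorem a weak form of Ih's conjecture on
$\bP^1$. Over function fields it extends to $\bP^N$.

\begin{cor}
Suppose that $h_\varphi(D)>0$, and let $S$ be a finite set of places. For all
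large $k$, some point of exact period $k$ lies outside $D$ and meets $D$ modulo a
place not above $S$.
\end{cor}
\begin{proof}
We may enlarge $S$. By \eqref{pf} and Theorem \ref{homog},
$\sum_{v\in U}\Lambda_v(E_k)\sim h_\varphi(D)\Delta^N$. There are
$O(\Delta^{N/2})$ distinct points of smaller period in $\Per_k$. By the proof of
Proposition \ref{few}, their total multiplicity is $o(\Delta^N)$. By \eqref{pf},
they contribute $o(\Delta^N)$ to the sum.
\end{proof}

\subsection{Number fields and Galois orbits}\label{further}
Three natural strengthenings of Theorem A are not proved here. The first is the
same statement over number fields. The arithmetic analog of Theorem \ref{smt} is a
form of Vojta's conjecture for points of unbounded degree, so our method does not
reach that case. The second replaces $\Per_k$ by a generic sequence of single
Galois orbits. Our slicing uses the equations of all of $\Per_k$. The third is the
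optimal exponent, which lies between $1/(14N+30)$ and, for $N=1$, the bound $1$ of
Section \ref{counter}.

\end{document}
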